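\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def \R {{\mathbb R}}
\def \Z {{\mathbb Z}}
\def \cF {{\mathcal F}}
\def \cT {{\mathcal T}}
\def \bY {{\mathbf Y}}
\def \ind {{\mathbf 1}}
\def \full {{\underline 1}}

\begin{document}

\title[Random walks on the contact process]{A short proof of the central limit theorem for random walks on the equilibrium contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mountford and Vares proved a central limit theorem for a random walk whose jump rates are local functions of a supercritical contact process in equilibrium. We give a short proof, valid for every supercritical infection rate, which includes the positivity of the variance and also yields the invariance principle. The only estimate it needs on the contact process is the exponential tail of a finite extinction time.
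\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $(\xi_t)_{t\ge0}$ be the nearest neighbour contact process on $\Z$ with infection rate $\lambda>\lambda_c$, started from its upper invariant measure $\bar\nu$. Let $g_1,g_{-1}\colon\{0,1\}^{\Z}\to[0,\infty)$ depend only on the spins in $[-r,r]$, for some integer $r\ge0$, and write $(\theta_x\eta)(y)=\eta(x+y)$. We study the walk $(X_t)_{t\ge0}$ which starts at $0$, has no effect on $\xi$, and at time $t$ jumps from $x$ to $x\pm1$ at rate $g_{\pm1}(\theta_x\xi_t)$.

\begin{theorem}\label{thm1}
Let $\lambda>\lambda_c$ and suppose that $g_1+g_{-1}$ is not identically zero. There exist $\mu\in\R$ and $\alpha>0$ such that, as $t\to\infty$,
$$
\frac{X_t-\mu t}{\alpha\sqrt t}\stackrel{D}{\to}N(0,1).
$$
Moreover, $\big((X_{ts}-\mu ts)/(\alpha\sqrt t)\big)_{s\ge0}$ converges in law, in the Skorokhod topology, to standard Brownian motion.
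\end{theorem}

\noindent The first assertion is the theorem of Mountford and Vares \cite{MV}. It had been obtained for $r=0$ and large $\lambda$ by den Hollander and dos Santos \cite{dHS}. The proof in \cite{MV}, the only one we know that covers all $\lambda>\lambda_c$, builds approximate regeneration times on each dyadic scale, using bounds on vacant intervals and comparisons with oriented percolation. It then controls the first, second and fourth moments by recursions over the scales, and modifies the regeneration to show that $\alpha>0$.

We show instead that the increments of the walk are strongly mixing. The main point is Lemma \ref{compare}: a telescoping sum shows that, \emph{along the walk}, $\xi$ can be replaced by a contact process restarted from full occupancy, with an error that does not grow with the age of the walk. It follows that a pause of \emph{fixed} length makes the walk forget its past with fixed probability. This gives the mixing (Section \ref{sec-mix}), and the same lemma gives $\alpha>0$ (Section \ref{sec-const}). Besides Proposition \ref{DG}, we quote only classical facts on sums of independent and of strongly mixing random variables.

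Several ingredients have precedents. Letting the environment refresh while the walk is held still is taken from \cite{MV}, and is related to the coin trick of Comets and Zeitouni \cite{CZ}. Comparison with a process started from full occupancy is used for laws of large numbers in \cite{dHS,BH,BHT}. Bethuelsen and V\"ollering \cite{BV} also reach an invariance principle through mixing of the increments, but they assume that the environment mixes uniformly over all past observations of the walk. No such uniformity is needed here.

\medskip
We construct $X$ from a Poisson clock, as in \cite{MV}. Fix $M>\|g_1\|_\infty+\|g_{-1}\|_\infty$. Let $(\tau_i)_{i\in\Z}$ be i.i.d.\ exponential variables of rate $M$, and define $T_i$ by $T_0=0$ and $T_i-T_{i-1}=\tau_i$. (Indices $i\le0$ serve only to make a later bound stationary.) Let $(U_i)_{i\ge1}$ be i.i.d.\ and uniform on $[0,1]$. The two sequences and the contact process are independent. Put
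$$
\phi(\eta,u)=\ind\{u>1-g_1(\eta)/M\}-\ind\{u<g_{-1}(\eta)/M\},
$$
$$
S_0=0,\qquad S_i=S_{i-1}+\phi(\theta_{S_{i-1}}\xi_{T_i},U_i).
$$
Then $X_t=S_i$ for $T_i\le t<T_{i+1}$. Positive constants $c,C$ may change from line to line, while numbered constants are fixed. All of them depend only on $\lambda$, $r$, $M$ and $g_{\pm1}$.

\section{Background on the contact process}

\noindent We use the graphical construction \cite[Chapter VI]{Li1}. A Harris system $H$ on $\Z\times[0,\infty)$ consists of independent Poisson processes of death marks, of rate $1$ at each site, and of links, of rate $\lambda$ at each edge. For $\eta\in\{0,1\}^\Z$, set $\xi^\eta_t(x)=1$ if $(x,t)$ can be reached from some $(y,0)$ with $\eta(y)=1$ by a path that moves up in time, may cross links, and avoids death marks. The equilibrium process $\xi$ is built from $H$ and an independent $\xi_0$ of law $\bar\nu$. We write $\full$ for the fully occupied configuration.

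The following is due to Durrett and Griffeath \cite{DG}; see also \cite[Theorem VI.3.23]{Li1}.

\begin{proposition}\label{DG}
For $\lambda>\lambda_c$ there is $c_1>0$ such that the contact process started from one site is alive at time $t$, but eventually dies out, with probability at most $Ce^{-c_1t}$.
\end{proposition}

By self-duality, $P(\xi^{\full}_t(x)=1)$ is the probability that the process started from one site is alive at time $t$, and $\bar\nu(\eta(x)=1)$ is the probability that it lives forever. Hence
\begin{equation}\label{density}
0\le P(\xi^{\full}_t(x)=1)-\bar\nu(\eta(x)=1)\le Ce^{-c_1t}.
\end{equation}

For $j\ge0$, let $(\xi^{(j)}_t)_{t\ge T_j}$ be the contact process started from $\full$ at time $T_j$ and driven by $H$. The construction is monotone, so
\begin{equation}\label{order}
\xi_t\le\xi^{(0)}_t\le\xi^{(1)}_t\le\dots\le\xi^{(j)}_t\qquad(t\ge T_j).
\end{equation}

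Let $\cT=\sigma(\tau_i:i\in\Z)$. Let $\cF_j$ be generated by $\xi_0$, $(\tau_i,U_i)_{1\le i\le j}$ and $H$ up to time $T_j$. Translation invariance and the independence properties of Poisson processes give the following.

\medskip
\noindent{\it Renewal property.} Let $x$ be an $\cF_j$-measurable site. The part of $H$ after time $T_j$, seen from $(x,T_j)$, and the sequences $(U_{j+i})_{i\ge1}$, $(\tau_{j+i})_{i\ge1}$ form a copy of $(H,(U_i)_{i\ge1},(\tau_i)_{i\ge1})$ that is independent of $\cF_j$. The first two components are independent of $\cF_j\vee\cT$.

\section{A comparison along the walk}

\noindent By a \emph{walk} we mean an integer valued sequence $(\gamma_i)_{i\ge0}$, adapted to $(\cF_i)$, with $\gamma_0=0$ and $|\gamma_i-\gamma_{i-1}|\le1$. We say that $\gamma$ \emph{reads} a process $(\omega_t)$ at step $i$ if
$$
\gamma_i=\gamma_{i-1}+\phi(\theta_{\gamma_{i-1}}\omega_{T_i},U_i).
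$$
Thus $S$ reads $\xi$ at every step. Let $S^\eta$ be the walk that reads $\xi^\eta$ at every step.

For $0\le m<n$ define the event
$$
D_{m,n}(\gamma)=\big\{\xi_{T_i}(x)\ne\xi^{(m)}_{T_i}(x)\text{ for some $i\ge n$ and some $x$ with }|x-\gamma_{i-1}|\le r\big\}.
$$
By \eqref{order}, outside $D_{m,n}(\gamma)$ it makes no difference which of $\xi,\xi^{(0)},\dots,\xi^{(m)}$ is read from the site $\gamma_{i-1}$ at a step $i\ge n$. Whenever we assert below that two walks coincide outside such events, this follows from the preceding sentence by induction on $i$.

\begin{lemma}\label{compare}
There is a constant $c_2$ such that for every walk $\gamma$ and all $0\le m<n$,
$$
P(D_{m,n}(\gamma)\mid\cT)\le W_{m,n}:=c_2\sum_{j=-\infty}^{m}\ \sum_{i=n}^\infty\,(i-j)\,e^{-c_1(T_i-T_j)}.
$$
\end{lemma}

\begin{proof}
Put $\xi^{(-1)}=\xi$ and $\gamma_{-1}=0$. If $\xi$ and $\xi^{(m)}$ differ at a point, then so do two consecutive terms of \eqref{order}. Also $|\gamma_{i-1}-\gamma_{j-1}|\le i-j$. So on $D_{m,n}(\gamma)$ there are $0\le j\le m$, $i\ge n$ and $x$ with
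$$
\xi^{(j-1)}_{T_i}(x)\ne\xi^{(j)}_{T_i}(x),\qquad |x-\gamma_{j-1}|\le i-j+r.
$$
Condition on $\cT$ and fix $i$ and $j$. For a deterministic $x$, by \eqref{order} and \eqref{density},
$$
P\big(\xi^{(j-1)}_{T_i}(x)\ne\xi^{(j)}_{T_i}(x)\mid\cT\big)\le P\big(\xi_{T_i}(x)\ne\xi^{(j)}_{T_i}(x)\mid\cT\big)\le Ce^{-c_1(T_i-T_j)}.
$$
The pair $(\xi^{(j-1)},\xi^{(j)})$ is conditionally independent of $\gamma_{j-1}$. Indeed, for $j\ge1$ it uses only $H$ after time $T_{j-1}$, and $\gamma_{-1}$ is a constant. We may therefore sum the last bound over the $2(i-j+r)+1\le(2r+3)(i-j)$ possible sites $x$, and then over $i$ and $j$.
\end{proof}

Write $W_m=W_{m,m+1}$. The sequence $(W_m)$ is a stationary function of the i.i.d.\ sequence $(\tau_i)$.

\begin{lemma}\label{W}
\noindent{\rm(i)} $E(W_{m,n})\le Ce^{-c(n-m)}$.

\noindent{\rm(ii)} There is a constant $c_3$ such that, for $L>0$ and any finite set $J$ containing $m+1$,
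$$
E(W_m\mid\tau_i>L\text{ for all }i\in J)\le c_3e^{-c_1L}.
$$
\end{lemma}

\begin{proof}
We have $E(e^{-c_1(T_i-T_j)})=q^{i-j}$ with $q=M/(M+c_1)<1$, and at most $k$ pairs in the sum have $i-j=k$. So $E(W_{m,n})\le c_2\sum_{k\ge n-m}k^2q^k$, which gives (i).

By lack of memory, the conditioning in (ii) amounts to adding $L$ to $\tau_i$ for each $i\in J$. Every difference $T_i-T_j$ in $W_m$ includes $\tau_{m+1}$, so each term is multiplied by at most $e^{-c_1L}$. Take $c_3=E(W_0)$.
\end{proof}

\section{A mixing estimate}\label{sec-mix}

\noindent We group the steps into blocks of length $\ell\ge1$. During each block we let the walk read the contact process that was restarted at the beginning of the previous block. This produces a Markov chain on $\{0,1\}^\Z$, with kernel
$$
K(\eta,A)=P\big(\theta_{S^\eta_\ell}\,\xi^{(0)}_{T_\ell}\in A\big).
$$
In words, the walk makes $\ell$ steps in the process started from $\eta$, and the new state is the process started from $\full$, seen from the walker. This chain forgets its initial state at a rate that is uniform in $\ell$.

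\begin{lemma}\label{doeblin}
There is $p>0$ such that for all $\ell\ge1$, all configurations $\eta,\eta'$ and all measurable $A$,
$$
|K^2(\eta,A)-K^2(\eta',A)|\le1-p.
$$
\end{lemma}

\begin{proof}
Fix $L>0$ with $c_3e^{-c_1L}\le1/4$, and let $G=\{\tau_{\ell+1}>L\}$. Let $\gamma$ and $\gamma'$ both read $\xi^\eta$ at the first $\ell$ steps. Afterwards $\gamma$ reads $\xi^{(0)}$ and $\gamma'$ reads $\xi^{(\ell)}$. Put
$$
\zeta=\theta_{\gamma_{2\ell}}\xi^{(\ell)}_{T_{2\ell}},\qquad \zeta'=\theta_{\gamma'_{2\ell}}\xi^{(\ell)}_{T_{2\ell}}.
$$
By the renewal property at $(\gamma_\ell,T_\ell)$, the law of $\zeta$ is $K^2(\eta,\cdot)$, and the joint law of $(\zeta',\ind_G)$ does not depend on $\eta$. The two walks coincide outside $D_{\ell,\ell+1}(\gamma)$, so Lemmas \ref{compare} and \ref{W}(ii) give $P(\zeta\ne\zeta'\mid G)\le1/4$. Thus $P(\zeta\in A\mid G)$ is within $1/4$ of a number not depending on $\eta$, and
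$$
|K^2(\eta,A)-K^2(\eta',A)|\le P(G^c)+\tfrac12P(G)=1-\tfrac12e^{-ML}.\qedhere
$$
\end{proof}

So $K^2$ contracts the oscillation $\sup f-\inf f$ of a bounded measurable function by the factor $1-p$. In particular,
\begin{equation}\label{osc}
|K^{2\ell}f(\eta)-K^{2\ell}f(\full)|\le(1-p)^\ell\qquad\text{for all $\eta$, if }0\le f\le1.
\end{equation}

Let $\bY_n=(S_i-S_{i-1},\tau_i)_{i>n}$ be the sequence of steps and waiting times after step $n$, regarded as an element of $(\{-1,0,1\}\times(0,\infty))^{\mathbb N}$.

\begin{proposition}\label{mixing}
There is a shift invariant probability measure $Q$ on this space such that, for all $m,n\ge0$, all $A\in\cF_m$ and all measurable $B$,
\begin{equation}\label{mix}
|P(A\cap\{\bY_{m+n}\in B\})-P(A)Q(B)|\le Ce^{-c\sqrt n}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\ell\ge1$ and put $n_k=m+k\ell$. Let $\gamma$ be the walk that reads
\begin{itemize}
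\item $\xi$ at the steps $i\le n_1$;
\item $\xi^{(n_{k-1})}$ at the steps $n_k<i\le n_{k+1}$, for $1\le k<2\ell$;
\item $\xi^{(n_{2\ell-1})}$ at all steps $i>n_{2\ell}$.
\end{itemize}
It coincides with $S$ outside $\bigcup_{k=1}^{2\ell}D_{n_{k-1},n_k}(S)$. By Lemmas \ref{compare} and \ref{W}(i),
\begin{equation}\label{close}
P(\gamma\ne S)\le C\ell e^{-c\ell}.
\end{equation}

Let $\zeta_k$ be the state at time $T_{n_k}$, seen from $\gamma_{n_k}$, of the process that $\gamma$ is about to read:
$$
\zeta_0=\theta_{\gamma_m}\xi_{T_m},\qquad\zeta_k=\theta_{\gamma_{n_k}}\xi^{(n_{k-1})}_{T_{n_k}}\quad(1\le k\le2\ell).
$$
By the renewal property, for $k<2\ell$ the law of $\zeta_{k+1}$ given $\cF_{n_k}$ is $K(\zeta_k,\cdot)$. Applying the renewal property once more at step $n_{2\ell}$, we get
$$
P\big((\gamma_i-\gamma_{i-1},\tau_i)_{i>n_{2\ell}}\in B\mid\cF_m\big)=K^{2\ell}f(\zeta_0),
$$
where $f(\eta)=P((S^\eta_i-S^\eta_{i-1},\tau_i)_{i\ge1}\in B)$. The number $q_\ell(B)=K^{2\ell}f(\full)$ depends on neither $m$ nor $A$. By \eqref{osc} and \eqref{close},
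\begin{equation}\label{cauchy}
|P(A\cap\{\bY_{m+n}\in B\})-P(A)q_\ell(B)|\le Ce^{-c\ell}
\end{equation}
for $n=2\ell^2$. The same holds for every $n\ge2\ell^2$, since $A\in\cF_{m+n-2\ell^2}$.

Taking for $A$ the whole space, we see that the laws of $\bY_n$ form a Cauchy sequence in total variation. The limit $Q$ satisfies $|Q(B)-q_\ell(B)|\le Ce^{-c\ell}$. It is shift invariant because $\bY_{n+1}$ is the shift of $\bY_n$. For $n\ge2$, \eqref{mix} now follows from \eqref{cauchy} with $\ell=\lfloor\sqrt{n/2}\rfloor$; for $n<2$ it is trivial.
\end{proof}

\section{The normalizing constants}\label{sec-const}

\noindent Under $Q$ we keep the notation $S_n$ and $T_n$ for the partial sums of the two coordinates. The waiting times are still exponential of rate $M$. Define
$$
\mu=M\,E_Q(S_1),\qquad Z_n=S_n-\mu T_n,\qquad V_n=Z_n-Z_{n-1}.
$$
Under $Q$ the sequence $(V_n)$ is stationary and centred, and has all moments. Let $a(n)$ be its strong mixing coefficient, that is, the supremum of $|Q(A\cap B)-Q(A)Q(B)|$ over all $k$, all $A\in\sigma(V_i:i\le k)$ and all $B\in\sigma(V_i:i\ge k+n)$. For such an $A$ we have $\{\bY_m\in A\}\in\cF_{m+k}$. Applying \eqref{mix} to this event and letting $m\to\infty$ gives
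$$
a(n)\le Ce^{-c\sqrt n}.
$$

We recall two classical facts: Davydov's covariance inequality \cite{Da}, and the functional form of Ibragimov's central limit theorem, due to Oodaira and Yoshihara \cite{OY}.

\begin{theorem}\label{ibragimov}
Let $(V_n)$ be a stationary centred sequence with $E(V_1^4)<\infty$, partial sums $Z_n$ and strong mixing coefficients $a(n)$.

\noindent{\rm(i)} $|E(V_1V_{1+n})|\le C\,a(n)^{1/2}E(V_1^4)^{1/2}$, with $C$ universal.

\noindent{\rm(ii)} If $\sum_na(n)^{1/2}<\infty$ and $\sigma^2:=E(V_1^2)+2\sum_{n\ge1}E(V_1V_{1+n})>0$, then $(Z_{\lfloor ts\rfloor}/(\sigma\sqrt t))_{s\ge0}$ converges in law to standard Brownian motion as $t\to\infty$.
\end{theorem}

In our case (i) gives $\sum_nn|E_Q(V_1V_{1+n})|<\infty$. So $\sigma^2$ is well defined and
\begin{equation}\label{var}
E_Q(Z_n^2)=n\sigma^2+O(1).
\end{equation}

To prove that $\sigma>0$ it is therefore enough to show that the walk spreads out, however slowly. We use the Kolmogorov--Rogozin inequality \cite{Ro}: if $k$ independent integer valued variables each take every value with probability at most $1-\delta$, then their sum takes every value with probability at most $C/\sqrt{\delta k}$, with $C$ universal.

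\begin{lemma}\label{spread}
Almost surely, $\sup_xP(S_n=x\mid\cT)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We first note that there is $\delta>0$ such that
\begin{equation}\label{step}
\delta\le P\big(\phi(\xi^{\full}_t,U_1)=0\big)\le1-\delta\qquad\text{for all }t\ge1.
\end{equation}
The lower bound comes from the choice of $M$. For the upper bound, choose a pattern $w$ on $[-r,r]$ for which $g_1+g_{-1}>0$. By \eqref{density}, the origin is infected at time $t-1$ with probability at least $\bar\nu(\eta(0)=1)>0$. Independently of this, with a positive probability not depending on $t$, the only marks touching $[-r,r]$ during $(t-1,t]$ are links which carry an infection from $0$ to all of $[-r,r]$, followed by death marks at the sites vacant in $w$. If both events occur, then $\xi^{\full}_t=w$ on $[-r,r]$. This proves \eqref{step}.

Fix $k\ge1$ and consider the $\cT$-measurable events
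$$
G_m=\{\tau_{m+1},\dots,\tau_{m+k+1}>1\}\cap\{W_m+\dots+W_{m+k}\le1/k\}.
$$
If we condition these $k+1$ waiting times to exceed a large $L\ge1$, then by Lemma \ref{W}(ii) the sum $W_m+\dots+W_{m+k}$ has mean less than $1/k$. So $P(G_m)>0$, and by the ergodic theorem $G_m$ almost surely occurs for some $m\ge0$.

Fix $m$, condition on $\cT$, and suppose that $G_m$ occurs. Let $\gamma$ read $\xi$ at the steps $i\le m$, read $\xi^{(i-1)}$ at step $i$ for $m<i\le m+k$, and read $\xi^{(m+k)}$ at all later steps. It coincides with $S$ outside $\bigcup_{j=m}^{m+k}D_{j,j+1}(S)$, so $P(\gamma\ne S\mid\cT)\le1/k$ by Lemma \ref{compare}. For $n>m+k$, the renewal property shows that the variables
$$
\gamma_m,\qquad\gamma_i-\gamma_{i-1}\quad(m<i\le m+k),\qquad\gamma_n-\gamma_{m+k}
$$
are conditionally independent, and that each of the $k$ middle ones has the law in \eqref{step} with $t=\tau_i$. The Kolmogorov--Rogozin inequality now gives
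$$
\sup_xP(S_n=x\mid\cT)\le\frac1k+\frac C{\sqrt{\delta k}}\qquad\text{for all }n>m+k.
$$
Since $k$ is arbitrary, the lemma follows.
\end{proof}

\begin{proposition}\label{positive}
We have $\sigma>0$.
\end{proposition}

\begin{proof}
Suppose that $\sigma=0$. By \eqref{var} there is $R$ with $Q(|Z_n|\le R)\ge3/4$ for all $n$. By \eqref{mix} there is $m$ with $P(|Z_{m+n}-Z_m|\le R)\ge1/2$ for all $n$. Hence, for some $R'$, we have $P(|Z_n|\le R')\ge1/4$ for all $n\ge m$. But $T_n$ is $\cT$-measurable, so by Lemma \ref{spread} and bounded convergence
$$
P(|Z_n|\le R')\le(2R'+1)\,E\Big(\sup_xP(S_n=x\mid\cT)\Big)\to0.
$$
This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\noindent Let $\beta$ be a standard Brownian motion. By Theorem \ref{ibragimov}(ii) and Proposition \ref{positive}, under $Q$,
\begin{equation}\label{fclt}
\big(Z_{\lfloor ts\rfloor}/\sqrt t\big)_{s\ge0}\stackrel{D}{\to}(\sigma\beta_s)_{s\ge0}\qquad\text{as }t\to\infty.
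\end{equation}

The same holds under $P$. Indeed, by \eqref{mix}, the $P$-law of $((Z_{m+\lfloor ts\rfloor}-Z_m)/\sqrt t)_{s\ge0}$ is within $Ce^{-c\sqrt m}$, in total variation, of the $Q$-law of the left side of \eqref{fclt}. For $s\le s_0$ this process differs from $Z_{\lfloor ts\rfloor}/\sqrt t$ by at most
$$
\frac{2m}{\sqrt t}\ \max_{1\le i\le m+ts_0}(1+|\mu|\tau_i),
$$
which tends to $0$ in probability. Let $t\to\infty$ and then $m\to\infty$.

Finally let $N(u)=\max\{i:T_i\le u\}$. Then
$$
|X_u-\mu u-Z_{N(u)}|\le|\mu|\,\tau_{N(u)+1}.
$$
Uniformly for $s$ in compact sets, $N(ts)/t\to Ms$ and $\tau_{N(ts)+1}/\sqrt t\to0$ in probability. The limit in \eqref{fclt} is continuous, so a random change of time \cite[Section 17]{Bi} gives
$$
\Big(\frac{X_{ts}-\mu ts}{\sqrt t}\Big)_{s\ge0}\stackrel{D}{\to}(\sigma\beta_{Ms})_{s\ge0}.
$$
This proves the theorem, with $\alpha=\sigma\sqrt M>0$.\qed

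\medskip
{\it Remark:} The proof does not use the geometry of the line. Consider the supercritical contact process on $\Z^d$ and a walk with finitely many possible jumps, whose rates are local functions. Proposition \ref{DG} still holds \cite[Part I, Theorem 2.30]{Li2}, and the factor $i-j$ in Lemma \ref{compare} becomes $(i-j)^d$. The rest of the argument applies to any coordinate of the walk that is changed by some jump whose rate is not identically zero.

\end{document}
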